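\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{family*}{Family}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}

\title{Coupled K\"ahler--Einstein metrics on K-stable Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a K-stable Fano 3-fold can have a decomposition of its anticanonical class that carries no coupled K\"ahler--Einstein metric, and that this never happens for a K-stable del Pezzo surface.
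\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold. By a \emph{decomposition} of $-K_X$ we mean a tuple $(L_1,\ldots,L_k)$ of ample $\QQ$-divisors such that $L_1+\cdots+L_k\sim_\QQ -K_X$. Following Hultgren and Witt Nystr\"om \cite{HWN}, a \emph{coupled K\"ahler--Einstein metric} for this decomposition is a tuple of K\"ahler forms $\omega_i\in c_1(L_i)$ such that
$$
\mathrm{Ric}(\omega_1)=\cdots=\mathrm{Ric}(\omega_k)=\omega_1+\cdots+\omega_k.
$$
If all $L_i$ are proportional to $-K_X$, this is the usual K\"ahler--Einstein equation. On a manifold with ample canonical class, the analogous system is solvable for every decomposition \cite{HWN}.

In the Fano case, vector fields give obstructions \cite{HWN,FZ}, and these depend on the decomposition. For toric manifolds, existence is equivalent to the vanishing of the coupled Futaki invariant \cite{Hultgren}, and there is a combinatorial criterion for a large class of horosymmetric manifolds \cite{DH}. These results concern manifolds with large automorphism groups.

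\subsection{Fano manifolds without vector fields}

Suppose that $X$ is K-stable. Equivalently, $X$ is K\"ahler--Einstein and $\mathrm{Aut}(X)$ is finite \cite{CDS,Tian2015}. Then vector fields give no obstruction, and coupled K\"ahler--Einstein metrics exist for all decompositions close to a proportional one, see \cite{Nakamura}. This leads to the following question.

\begin{question*}
Does a K-stable Fano manifold carry a coupled K\"ahler--Einstein metric for every decomposition of its anticanonical class?
\end{question*}

A valuative criterion for existence is available \cite{Zhang,FH}, but we know of no earlier counterexample. We show that the answer is positive for surfaces and negative for 3-folds. The 3-folds in question are the following.

\begin{family*}
Blowups of $\PP^3$ at a point and along a quartic elliptic curve passing through it. (\textnumero 3.11 in the Mori--Mukai list)

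Let $C\subset\PP^3$ be a smooth intersection of two quadrics, and fix a point $p\in C$. Let $V\to\PP^3$ be the blowup of $p$, and let $X\to V$ be the blowup of the strict transform of $C$. Denote by $H$ the pullback to $X$ of a plane, and by $E_p$ and $E_C$ the exceptional surfaces over $p$ and $C$. Set
$$
M=H-E_p,\qquad F=2H-E_p-E_C.
$$
Then $|M|$ defines the projection $X\to\PP^2$ from $p$, and $|F|$ defines the fibration $X\to\PP^1$ given by the quadrics containing $C$. We have $-K_X\sim H+M+F$. For a rational number $b\in(0,1)$, the divisor
$$
L_b=(1-b)(H+F)+bM
$$
is ample, and $(L_b,L_{1-b})$ is a decomposition of $-K_X$.

This family has a K-stable member by a theorem of Fujita \cite{Fujita311}. Since K-stability is an open condition \cite[Theorem 4.5]{BLX}, its general member is K-stable.
\end{family*}

\begin{maintheorem*}
The following assertions hold.
\begin{enumerate}
\item Let $X$ be any smooth Fano 3-fold in the family \textnumero 3.11, and let $b\in(0,\frac{1}{10}]$ be rational. Then the decomposition $(L_b,L_{1-b})$ carries no coupled K\"ahler--Einstein metric.
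\item Let $X$ be a smooth del Pezzo surface of degree at most $5$. Then every decomposition of $-K_X$ carries a coupled K\"ahler--Einstein metric.
\end{enumerate}
\end{maintheorem*}

\begin{corollary}
\label{corollary:dimension}
The Question has a positive answer in dimension $2$. It has a negative answer in dimension $3$ and in every dimension $n\geqslant 5$.
\end{corollary}

\begin{proof}
A smooth del Pezzo surface has finite automorphism group exactly when its degree is at most $5$. So the cases of dimension $2$ and $3$ follow from the Main Theorem and Fujita's theorem. For $n\geqslant 5$, we multiply a K-stable member of the family \textnumero 3.11 by the Fermat cubic of dimension $n-3$, which is K-stable by \cite[Corollary 4.17]{Zhuang}. The product is K\"ahler--Einstein and has no nonzero vector fields. By Remark~\ref{remark:product}, it has a decomposition with no coupled K\"ahler--Einstein metric.
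\end{proof}

We do not settle the Question in dimension $4$. Our proof of (1) works whenever $y=b(1-b)$ satisfies $4y^2+10y<1$, and we do not know whether this range is sharp.

\subsection{Structure of the paper}
Section~\ref{section:strategy} recalls the valuative criterion and derives two estimates from the Abban--Zhuang method. Part (1) of the Main Theorem is proved in Section~\ref{section:3-11}. Part (2) is proved in Section~\ref{section:low-degree} for degree at most $4$, and in Section~\ref{section:quintic} for degree $5$.

\section{Strategy of the proof}
\label{section:strategy}

Let $X$ be a Fano manifold of dimension $n\geqslant 2$, let $\varphi\colon Y\to X$ be a projective birational morphism with $Y$ smooth, and let $\bE\subset Y$ be a prime divisor. Write $A_X(\bE)$ for its log discrepancy. For a big $\mathbb{R}$-divisor $L$ on $X$, set
$$
T(L;\bE)=\sup\big\{t\ \big\vert\ \varphi^*L-t\bE\text{ is big}\big\},\qquad
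S(L;\bE)=\frac{1}{\vol(L)}\int\limits_0^{\infty}\vol\big(\varphi^*L-t\bE\big)dt.
$$
The function $T(\,\cdot\,;\bE)$ is homogeneous, superadditive and continuous on the big cone. The coupled stability threshold of a decomposition, introduced in \cite{RTZ}, is
$$
\delta(X;L_1,\ldots,L_k)=\inf_{\bE}\frac{A_X(\bE)}{S(L_1;\bE)+\cdots+S(L_k;\bE)}.
$$
We use the following criterion, in which sufficiency is due to Zhang.

\begin{theorem}[{\cite{Zhang,FH}}]
\label{theorem:criterion}
Suppose that $\mathrm{Aut}(X)$ is finite and $\delta(X;L_1,\ldots,L_k)>1$. Then the decomposition $(L_1,\ldots,L_k)$ carries a coupled K\"ahler--Einstein metric. Conversely, on any Fano manifold, the existence of such a metric implies that $\delta(X;L_1,\ldots,L_k)\geqslant 1$.
\end{theorem}

Let $L$ be an ample $\QQ$-divisor, and let $m$ be sufficiently divisible. A basis $s_1,\ldots,s_N$ of $H^0(X,mL)$ determines the \emph{$m$-basis type divisor}
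$$
D=\frac{1}{mN}\sum_{j=1}^N\{s_j=0\}\sim_\QQ L.
$$
The maximum of $\ord_\bE(D)$ over such divisors is attained by every basis compatible with the filtration defined by $\ord_\bE$, and it tends to $S(L;\bE)$ as $m\to\infty$, see \cite[Section 3]{BJ}. In particular, any explicit sequence of bases gives a lower bound for $S(L;\bE)$. This is how we prove part (1) of the Main Theorem.

For part (2) we need upper bounds. Following Abban and Zhuang \cite{AZ}, we obtain them from the fact that any two filtrations of a finite-dimensional vector space admit a common compatible basis. A general coupled form of their method was developed by Fujita \cite{FujitaCoupled}. We only need two simple cases, and we include the proofs.

\begin{lemma}
\label{lemma:moving}
Let $L$ and $N$ be ample $\QQ$-divisors on $X$, and set
$$
s(L,N)=\frac{1}{\vol(L)}\int\limits_0^\infty\vol(L-tN)dt.
$$
Then $L-s(L,N)N$ is big, and $S(L;\bE)\leqslant T\big(L-s(L,N)N;\bE\big)$ for every prime divisor $\bE$ over $X$.
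\end{lemma}

\begin{proof}
The number $s(L,N)$ is smaller than $\sup\{t\ \vert\ L-tN\text{ is big}\}$, which gives the first assertion. Take a sufficiently divisible $q$ and a prime divisor $B\in|qN|$ that does not contain the centre of $\bE$. Then $qS(L;B)=s(L,N)$. Let $D_m$ be an $m$-basis type divisor given by a basis compatible with both $\ord_\bE$ and $\ord_B$, and write
$$
D_m=\frac{s_m}{q}B+D_m',
$$
where $D_m'$ is effective and does not contain $B$. Then $s_m\to s(L,N)$, and for large $m$ we have
$$
\ord_\bE(D_m)=\ord_\bE(D_m')\leqslant T(L-s_mN;\bE).
$$
It remains to let $m\to\infty$.
\end{proof}

Now suppose that $X$ is a surface. Let $\Gamma\subset X$ be a smooth irreducible curve, let $p\in\Gamma$ be a point, and let $L$ be an ample $\QQ$-divisor. For $0\leqslant t\leqslant T(L;\Gamma)$, let $L-t\Gamma\equiv P(t)+N(t)$ be the Zariski decomposition. By \cite[Theorem 6.4]{LM}, the Okounkov body of $L$ for the flag $p\in\Gamma$ is
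\begin{equation}
\label{equation:polygon}
\Big\{(t,y)\ \Big\vert\ 0\leqslant t\leqslant T(L;\Gamma),\ \ 0\leqslant y-\big(N(t)\cdot\Gamma\big)_p\leqslant P(t)\cdot\Gamma\Big\}.
\end{equation}
The first coordinate of its barycentre is $S(L;\Gamma)$. We denote the second one by $S(L;\Gamma,p)$.

\begin{lemma}
\label{lemma:flag}
Let $L_1,\ldots,L_k$ be ample $\QQ$-divisors on the surface $X$, and let $\bE$ be a prime divisor over $X$ whose centre contains $p$. Then
$$
\sum_{i=1}^kS(L_i;\bE)\leqslant A_X(\bE)\cdot\max\Bigg\{\sum_{i=1}^kS(L_i;\Gamma),\ \sum_{i=1}^kS(L_i;\Gamma,p)\Bigg\}.
$$
\end{lemma}

\begin{proof}
For each $i$, choose a basis of $H^0(X,mL_i)$ compatible with $\ord_\bE$ and with the lexicographic filtration defined by the flag $p\in\Gamma$. Let $D_m$ be the sum of the resulting $k$ basis type divisors. Write $D_m=t_m\Gamma+D_m'$ with $\Gamma\not\subset\mathrm{Supp}(D_m')$, and set $y_m=(D_m'\cdot\Gamma)_p$. The normalised values of the flag valuation equidistribute in the Okounkov body, so
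$$
t_m\to\sum_{i=1}^kS(L_i;\Gamma),\qquad y_m\to\sum_{i=1}^kS(L_i;\Gamma,p).
$$
Set $\lambda=1/\max\{t_m,y_m\}$. By inversion of adjunction, the pair $(X,\Gamma+\lambda D_m')$ is log canonical at $p$. Hence so is $(X,\lambda D_m)$, which gives $\lambda\,\ord_\bE(D_m)\leqslant A_X(\bE)$. Now let $m\to\infty$.
\end{proof}

\section{Fano 3-folds in the family \textnumero 3.11}
\label{section:3-11}

Let $X$ be a smooth member of the family \textnumero 3.11. We keep the notation $C$, $p$, $V$, $H$, $M$, $F$, $L_b$ of the introduction.

\subsection*{Description of the equations}
Choose coordinates on $\PP^3$ such that $p=[1:0:0:0]$ and the tangent line to $C$ at $p$ is $\{x_2=x_3=0\}$. Then $C=\{Q_2=Q_3=0\}$, where
$$
Q_2=x_0x_2+q_2(x_1,x_2,x_3),\qquad Q_3=x_0x_3+q_3(x_1,x_2,x_3)
$$
for some quadratic forms $q_2$ and $q_3$. Applying the same linear change to $(x_2,x_3)$ and to $(Q_2,Q_3)$, we may assume that $q_3$ does not contain the monomial $x_1^2$.

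Set $W=V\times\PP^1$, and let $[y_0:y_1]$ be coordinates on the second factor. The classes $H$, $M$, $F$ are restrictions of the three generators of the nef cone of the toric 4-fold $W$, which we denote by the same letters. We have
$$
X=\big\{y_0Q_3-y_1Q_2=0\big\}\in\big|H+M+F\big|.
$$
For non-negative integers $a$, $b$, $c$, the space $H^0(W,aH+bM+cF)$ has a basis consisting of the monomials
\begin{equation}
\label{equation:monomials}
x_0^{i_0}x_1^{i_1}x_2^{i_2}x_3^{i_3}y_0^{j_0}y_1^{j_1},\qquad
i_0+i_1+i_2+i_3=a+b,\quad i_1+i_2+i_3\geqslant b,\quad j_0+j_1=c.
\end{equation}

\subsection*{Description of the destabilising divisor}
Let $\bE$ be the exceptional divisor of the weighted blowup of $\PP^3$ at $p$ with weights $(1,2,3)$ in the coordinates $x_1,x_2,x_3$ of the chart $x_0=1$. We consider it as a divisor over $X$. In this chart, we have
$$
\ord_\bE(Q_2)=2,\qquad \ord_\bE(Q_3)=3.
$$

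\begin{lemma}
\label{lemma:A}
One has $A_X(\bE)=3$. The restriction to $X$ of the monomial \eqref{equation:monomials}, considered as a section of $aH+bM+cF$, vanishes along $\bE$ to order
\begin{equation}
\label{equation:weight}
i_1+2i_2+3i_3+j_1-b.
\end{equation}
\end{lemma}

\begin{proof}
The maximal ideal of $p$ has order $1$ along $\bE$, so $\ord_\bE(E_p)=1$. The strict transform of $C$ on $V$ is the complete intersection of the strict transforms of the two quadrics, and both quadrics are smooth at $p$. Hence $\ord_\bE(E_C)=\min\{2-1,3-1\}=1$. Since $K_{X/\PP^3}=2E_p+E_C$ and $A_{\PP^3}(\bE)=6$, we get $A_X(\bE)=6-2-1=3$.

The line bundles $H$, $M$, $F$ are generated by the sections $(x_0,x_1,x_2,x_3)$, $(x_1,x_2,x_3)$, $(y_0,y_1)$, respectively. On $X$ we have $y_1/y_0=Q_3/Q_2$, so $\ord_\bE(y_1/y_0)=1$. Thus $x_0$, $x_1$, $y_0$ are local generators of $H$, $M$, $F$ at the centre of $\bE$ on $X$. Dividing the monomial by $x_0^ax_1^by_0^c$, we obtain \eqref{equation:weight}.
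\end{proof}

We call \eqref{equation:weight} the \emph{weight} of the monomial. Weights add when sections are multiplied.

\begin{lemma}
\label{lemma:S}
Let $L=aH+bM+cF$, where $a$, $b$, $c$ are positive rational numbers, and set $s=a+b$. Then
$$
S(L;\bE)\geqslant\frac{c}{2}-b+\frac{3\big(s^4-b^4+c(8s^3-4b^3)\big)-5c(s^3-b^3)}{2\big(s^3-b^3+c(6s^2-3b^2)\big)}.
$$
\end{lemma}

\begin{proof}
The number of monomials \eqref{equation:monomials} and the sum of their weights are polynomials in $a$, $b$, $c$ of degrees $4$ and $5$. Their top degree parts are the volume of the polytope
$$
\big\{(i_1,i_2,i_3,j_1)\in\mathbb{R}_{\geqslant 0}^4\ \big\vert\ b\leqslant i_1+i_2+i_3\leqslant s,\ j_1\leqslant c\big\}
$$
and the integral of \eqref{equation:weight} over it. These are, respectively,
$$
\nu=\frac{c(s^3-b^3)}{6},\qquad w=\frac{c(s^4-b^4)}{4}+\Big(\frac{c}{2}-b\Big)\nu.
$$

Since $L$ is ample on $W$, for large and divisible $m$ we have
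$$
H^0(X,mL)=H^0(W,mL)\big/(y_0Q_3-y_1Q_2)\cdot H^0(W,mL-X).
$$
In a lexicographic order that starts with $x_0$ and then $y_0$, the leading monomial of $y_0Q_3-y_1Q_2$ is $x_0x_3y_0$. So we get a basis of $H^0(X,mL)$ by taking all monomials in $H^0(W,mL)$ and discarding the products of $x_0x_3y_0$ with the monomials in $H^0(W,mL-X)$. As a section of $H+M+F$, the monomial $x_0x_3y_0$ has weight $2$.

Set $\partial=\frac{\partial}{\partial a}+\frac{\partial}{\partial b}+\frac{\partial}{\partial c}$. Our basis has $m^3\partial\nu+O(m^2)$ elements. By Lemma~\ref{lemma:A}, the sum of their orders of vanishing along $\bE$ is $m^4(\partial w-2\nu)+O(m^3)$. Therefore
$$
S(L;\bE)\geqslant\frac{\partial w-2\nu}{\partial\nu}.
$$
Using $\partial s=2$ and $\partial b=\partial c=1$, we compute
\begin{align*}
\partial\nu&=\frac{s^3-b^3+c(6s^2-3b^2)}{6},\\
\partial w-2\nu&=\frac{s^4-b^4+c(8s^3-4b^3)}{4}+\Big(\frac{c}{2}-b\Big)\partial\nu-\frac{5}{2}\nu,
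\end{align*}
and the assertion follows.
\end{proof}

\begin{lemma}
\label{lemma:sum}
Let $b\in(0,1)$ be rational, and set $y=b(1-b)$. Then
$$
S(L_b;\bE)+S(L_{1-b};\bE)\geqslant\frac{3(43+17y)}{42+27y+4y^2}.
$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:S} with $s=1$ and $c=1-b$. After cancelling the factor $1-b$, it gives
$$
S(L_b;\bE)\geqslant\frac{1-3b}{2}+\frac{22+3b+3b^2-4b^3}{2(7+b-2b^2)}=\frac{1-2b}{4}+\frac{3(17-7b)}{4(7+b-2b^2)}.
$$
Adding the same inequality for $1-b$, we get
$$
S(L_b;\bE)+S(L_{1-b};\bE)\geqslant\frac{3}{4}\left(\frac{17-7b}{7+b-2b^2}+\frac{10+7b}{6+3b-2b^2}\right)=\frac{3}{4}\cdot\frac{172+68y}{42+27y+4y^2}.
$$
\end{proof}

By Lemmas~\ref{lemma:A} and \ref{lemma:sum}, we have
$$
\delta(X;L_b,L_{1-b})\leqslant\frac{42+27y+4y^2}{43+17y},
$$
and the right-hand side is less than $1$ exactly when $4y^2+10y<1$. If $b\leqslant\frac{1}{10}$, then $y\leqslant\frac{9}{100}$, so this inequality holds. Part (1) of the Main Theorem now follows from Theorem~\ref{theorem:criterion}.

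\begin{remark}
For a general pair $(C,p)$, the one-parameter subgroup with weights $(0,1,2,3)$ degenerates $C$ to the union of a twisted cubic through $p$ and its tangent line at another point. For $b=\frac12$, which is the K\"ahler--Einstein case, the bound in Lemma~\ref{lemma:sum} is $\frac{81}{28}<3$. As $b\to 0$, it increases to $\frac{43}{14}>3$.
\end{remark}

\begin{remark}
\label{remark:product}
Let $Z$ be any Fano manifold. Then $\big(L_b\boxtimes(-\frac12K_Z),\,L_{1-b}\boxtimes(-\frac12K_Z)\big)$ is a decomposition of $-K_{X\times Z}$. Up to a binomial coefficient, the volume of an exterior product is the product of the volumes. So the divisor $\bE\times Z$ has the same log discrepancy and the same two $S$-invariants as $\bE$. Hence this decomposition carries no coupled K\"ahler--Einstein metric for $b\leqslant\frac{1}{10}$.
\end{remark}

\section{Del Pezzo surfaces of degree at most four}
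\label{section:low-degree}

Let $X$ be a smooth del Pezzo surface, and let $(L_1,\ldots,L_k)$ be a decomposition of $-K_X$. Recall that
$$
\alpha(X)=\inf_{\bE}\frac{A_X(\bE)}{T(-K_X;\bE)}.
$$
Since $s(L,L)=\frac13$, Lemma~\ref{lemma:moving} gives $\delta(X;L_1,\ldots,L_k)\geqslant\frac32\alpha(X)$, which is the coupled form of Tian's criterion. We need this inequality to be strict.

\begin{lemma}
\label{lemma:strict}
If $L_1,\ldots,L_k$ are not all proportional, then $\delta(X;L_1,\ldots,L_k)>\frac32\alpha(X)$.
\end{lemma}

\begin{proof}
We may assume that $L_1$ and $L_2$ are not proportional. Then their orthogonal complements for the intersection form are distinct hyperplanes in $\mathrm{Pic}(X)\otimes\QQ$. So we can write $-K_X\sim_\QQ B_1+B_2$ with $B_1\cdot L_1=B_2\cdot L_2=0$. Set $B_i=0$ for $i\geqslant 3$. For a small rational number $\epsilon>0$, each divisor $N_i=L_i+\epsilon B_i$ is ample.

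There is a constant $c>0$, independent of $\epsilon$, such that $L_i-tN_i$ is ample for $0\leqslant t\leqslant 1-c\epsilon$ and is not big for $t\geqslant 1+c\epsilon$. On the first of these intervals, we have
$$
\vol(L_i-tN_i)=(1-t)^2L_i^2+t^2\epsilon^2B_i^2.
$$
The volume decreases with $t$, so it is $O(\epsilon^2)$ for $t\geqslant 1-c\epsilon$. Hence $s(L_i,N_i)=\frac13+O(\epsilon^2)$, and
$$
\sum_{i=1}^k\big(L_i-s(L_i,N_i)N_i\big)\equiv\Big(\frac23-\frac{\epsilon}{3}\Big)(-K_X)+O(\epsilon^2).
$$
Fix $\epsilon$ so small that subtracting this class from $(\frac23-\frac{\epsilon}{4})(-K_X)$ leaves an ample class. By Lemma~\ref{lemma:moving} and the superadditivity of $T$, every prime divisor $\bE$ over $X$ satisfies
$$
\sum_{i=1}^kS(L_i;\bE)\leqslant\Big(\frac23-\frac{\epsilon}{4}\Big)T(-K_X;\bE)\leqslant\Big(\frac23-\frac{\epsilon}{4}\Big)\frac{A_X(\bE)}{\alpha(X)}.
$$
Since $\epsilon$ does not depend on $\bE$, the assertion follows.
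\end{proof}

Now suppose that $K_X^2\leqslant 4$. Then $\alpha(X)\geqslant\frac23$ by \cite[Theorem 1.7]{Cheltsov}. If the divisors $L_i$ are not all proportional, a coupled K\"ahler--Einstein metric exists by Lemma~\ref{lemma:strict} and Theorem~\ref{theorem:criterion}. Otherwise $L_i\sim_\QQ\lambda_i(-K_X)$ with $\lambda_1+\cdots+\lambda_k=1$. In this case we take $\omega_i=\lambda_i\omega$, where $\omega$ is the K\"ahler--Einstein metric, which exists by \cite{Tian1990}.

\section{The del Pezzo surface of degree five}
\label{section:quintic}

Let $X$ be the smooth del Pezzo surface of degree $5$. Here $\alpha(X)=\frac12$, so Lemma~\ref{lemma:strict} is not enough. Instead, we bound the barycentres in Lemma~\ref{lemma:flag} by linear functions of the polarisation, which can be summed over any decomposition.

\subsection*{Description of lines and conics}
Label the ten $(-1)$-curves on $X$, which we call lines, as $\ell_{ij}$ for $\{i,j\}\subset\{1,\ldots,5\}$, in such a way that two distinct lines meet exactly when their index sets are disjoint. The lines generate the Mori cone, and they are the only negative curves on $X$. There are five conic bundles $X\to\PP^1$, with fibre classes
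$$
\Gamma_m\sim\ell_{ij}+\ell_{kl},\qquad\{i,j,k,l,m\}=\{1,\ldots,5\}.
$$
We have $\Gamma_m\cdot\ell_{ij}=1$ if $m\in\{i,j\}$, and $\Gamma_m\cdot\ell_{ij}=0$ otherwise. In particular, $-K_X-\Gamma_m$ is nef. Intersecting with the lines, we also get
\begin{equation}
\label{equation:relations}
\ell_{45}+\ell_{23}+\ell_{13}+\ell_{12}\sim\Gamma_4+\Gamma_5,\qquad \ell_{45}+\ell_{23}+\ell_{13}\sim-K_X-\Gamma_3.
\end{equation}

Fix a decomposition $(L_1,\ldots,L_k)$ of $-K_X$. We first treat the points that lie on no line.

\begin{lemma}
\label{lemma:conic}
Let $p\in X$ be a point that lies on no line, and let $\Gamma\in|\Gamma_1|$ be the conic through $p$. Then $\sum_iS(L_i;\Gamma)$ and $\sum_iS(L_i;\Gamma,p)$ are less than $1$ and do not depend on $p$.
\end{lemma}

\begin{proof}
The conic $\Gamma$ is smooth. Let $L$ be an ample $\QQ$-divisor, and use the notation of \eqref{equation:polygon}. Set $\tau=T(L;\Gamma)$ and $f(t)=P(t)\cdot\Gamma$. The support of $N(t)$ consists of lines, so it does not contain $p$. Thus the Okounkov body is the region under the graph of $f$, and it does not depend on $p$.

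The function $f$ is concave, and $f(t)=L\cdot\Gamma-N(t)\cdot\Gamma\leqslant f(0)$. So $f$ is non-increasing, which gives $S(L;\Gamma)\leqslant\frac{\tau}{2}$. Intersecting $L-\tau\Gamma$ with the nef divisor $-K_X-\Gamma$, we get $2\tau\leqslant L\cdot(-K_X-\Gamma)$. Therefore
$$
\sum_{i=1}^kS(L_i;\Gamma)\leqslant\frac{-K_X\cdot(-K_X-\Gamma)}{4}=\frac34.
$$

Next, we have
$$
S(L;\Gamma,p)=\frac{\int_0^\tau f(t)^2dt}{2\int_0^\tau f(t)dt}\leqslant\frac{L\cdot\Gamma}{2}.
$$
Suppose that equality holds. Then $N(t)\cdot\Gamma=0$ for $t<\tau$, so that $N(t)^2=(L-t\Gamma)\cdot N(t)=L\cdot N(t)\geqslant 0$, and hence $N(t)=0$. It follows that $L-\tau\Gamma$ is nef and not big, so it is a non-negative multiple of some $\Gamma_m$. But $L-\tau\Gamma$ has positive degree on all six lines $\ell_{ij}$ with $1\notin\{i,j\}$, while each $\Gamma_m$ has degree zero on some of them. This contradiction shows that the inequality is strict. Since $-K_X\cdot\Gamma=2$, we get $\sum_iS(L_i;\Gamma,p)<1$.
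\end{proof}

We now turn to the line $\ell=\ell_{45}$. It meets the three disjoint lines $\ell_1=\ell_{23}$, $\ell_2=\ell_{13}$, $\ell_3=\ell_{12}$. For an ample $\QQ$-divisor $L$, set
$$
a=L\cdot\ell,\qquad b_j=L\cdot\ell_j,\qquad B=b_1+b_2+b_3,\qquad g_m=L\cdot\Gamma_m.
$$
Then $g_j=a+b_j$ for $j\leqslant 3$, and $g_4+g_5=a+B$ by \eqref{equation:relations}. Set
$$
\tau=\min\{g_4,g_5\},\qquad t_0=\frac{a+B}{2}.
$$
Since $\Gamma_4\sim\ell_j+\ell_{j5}$ and $\Gamma_5\sim\ell_j+\ell_{j4}$, we have $b_j<\tau\leqslant t_0$ for $j\leqslant 3$. We write $u_+=\max\{u,0\}$.

\begin{lemma}
\label{lemma:Zariski}
One has $T(L;\ell)=\tau$. For $t\in[0,\tau]$, the negative part of $L-t\ell$ is $N(t)=\sum_j(t-b_j)_+\ell_j$, and $P(t)\cdot\ell=f(t)$, where
$$
f(t)=a+t-\sum_{j=1}^3(t-b_j)_+=2(t_0-t)-\sum_{j=1}^3(b_j-t)_+.
$$
\end{lemma}

\begin{proof}
Define $N(t)$ by the formula in the statement, and set $P(t)=L-t\ell-N(t)$. Then $P(t)\cdot\ell_j=(b_j-t)_+$, so that $P(t)\cdot N(t)=0$. We also have $P(t)\cdot\ell=f(t)$. This is non-negative on $[0,t_0]$, because $f$ is concave, $f(0)=a$ and $f(t_0)=0$. On the other six lines, we have
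$$
P(t)\cdot\ell_{j4}=g_5-\max\{t,b_j\},\qquad P(t)\cdot\ell_{j5}=g_4-\max\{t,b_j\}.
$$
So $P(t)$ is nef for $t\in[0,\tau]$. If $t>\tau$, then $L-t\ell$ has negative degree on one of the nef classes $\Gamma_4$ and $\Gamma_5$, so it is not pseudoeffective.
\end{proof}

\begin{lemma}
\label{lemma:line}
One has $S(L;\ell)<\frac{a}{6}+\frac{5B}{18}$. In particular, $\sum_iS(L_i;\ell)<1$.
\end{lemma}

\begin{proof}
Set $B_2=b_1^2+b_2^2+b_3^2$ and $B_3=b_1^3+b_2^3+b_3^3$. Since $f\geqslant 0$ on $[\tau,t_0]$, Lemma~\ref{lemma:Zariski} gives
$$
S(L;\ell)=\frac{\int_0^{\tau}tf(t)dt}{\int_0^{\tau}f(t)dt}\leqslant\frac{\int_0^{t_0}tf(t)dt}{\int_0^{t_0}f(t)dt}=\frac{2t_0^3-B_3}{3(2t_0^2-B_2)}.
$$
We have $\frac{a}{6}+\frac{5B}{18}=\frac13\big(t_0+\frac{B}{3}\big)$. So it is enough to show that $G(t_0)>0$, where
$$
G(u)=\Big(u+\frac{B}{3}\Big)(2u^2-B_2)-(2u^3-B_3)=\frac23Bu^2-\Big(u+\frac{B}{3}\Big)B_2+B_3.
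$$
By Schur's inequality,
$$
3G\Big(\frac{B}{2}\Big)=b_1(b_1-b_2)(b_1-b_3)+b_2(b_2-b_1)(b_2-b_3)+b_3(b_3-b_1)(b_3-b_2)\geqslant 0.
$$
Moreover, $B_2<Bt_0$ and $B_2<B^2$, so that
$$
G(t_0)-G\Big(\frac{B}{2}\Big)=\frac{a}{2}\Big(\frac23Bt_0+\frac13B^2-B_2\Big)>0.
$$
This proves the first assertion. When $L$ runs over $L_1,\ldots,L_k$, the numbers $a$ add up to $1$ and the numbers $B$ add up to $3$. Hence $\sum_iS(L_i;\ell)<\frac16+\frac56=1$.
\end{proof}

After relabelling, Lemmas~\ref{lemma:Zariski} and \ref{lemma:line} apply to every line on $X$.

\begin{lemma}
\label{lemma:point}
For every point $p\in\ell$, there is $j\in\{1,2,3\}$ such that $S(L;\ell,p)\leqslant S(L;\ell_j)$ for all ample $\QQ$-divisors $L$.
\end{lemma}

\begin{proof}
Suppose first that $p$ lies on a second line. We may assume that $p=\ell_{45}\cap\ell_{12}$. By \eqref{equation:polygon} and Lemma~\ref{lemma:Zariski}, the Okounkov body for the flag $p\in\ell_{45}$ is given by $0\leqslant t\leqslant\tau$ and
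$$
(t-b_3)_+\leqslant y\leqslant a+t-(t-b_1)_+-(t-b_2)_+=\min\big\{a+t,\ g_1,\ g_2,\ a+b_1+b_2-t\big\}.
$$
Using \eqref{equation:relations}, we can rewrite these conditions as
\begin{gather*}
0\leqslant t\leqslant\min\{g_4,g_5\},\qquad 0\leqslant y\leqslant\min\{g_1,g_2\},\\
t-y\leqslant L\cdot\ell_{12},\qquad y-t\leqslant L\cdot\ell_{45},\qquad t+y\leqslant L\cdot(-K_X-\Gamma_3).
\end{gather*}
To get the Okounkov body of $L$ for the flag $p\in\ell_{12}$, we exchange the labels $1\leftrightarrow4$ and $2\leftrightarrow5$. This has the same effect on the inequalities as exchanging $t$ and $y$. Comparing barycentres, we obtain $S(L;\ell,p)=S(L;\ell_3)$.

If $p$ lies on no other line, then its Okounkov body is obtained from the one above by moving the vertical segment over each $t$ down by $(t-b_3)_+$. Hence $S(L;\ell,p)\leqslant S(L;\ell_3)$.
\end{proof}

By Lemmas~\ref{lemma:conic}, \ref{lemma:line} and \ref{lemma:point}, there is a constant $\theta<1$, depending only on the decomposition, such that every point $p\in X$ lies on a smooth curve $\Gamma$ with
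$$
\sum_{i=1}^kS(L_i;\Gamma)\leqslant\theta,\qquad\sum_{i=1}^kS(L_i;\Gamma,p)\leqslant\theta.
$$
Then $\delta(X;L_1,\ldots,L_k)\geqslant\frac{1}{\theta}>1$ by Lemma~\ref{lemma:flag}, and Theorem~\ref{theorem:criterion} gives a coupled K\"ahler--Einstein metric. This completes the proof of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{AZ}
H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{BJ}
H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{BLX}
H.~Blum, Y.~Liu, C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem{Cheltsov}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem{CDS}
X.~Chen, S.~Donaldson, S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I, II, III}, J. Amer. Math. Soc. \textbf{28} (2015).

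\bibitem{DH}
T.~Delcroix, J.~Hultgren, \emph{Coupled complex Monge--Amp\`ere equations on Fano horosymmetric manifolds}, J. Math. Pures Appl. \textbf{153} (2021).

\bibitem{Fujita311}
K.~Fujita, \emph{On K-stability for Fano threefolds of rank 3 and degree 28}, Int. Math. Res. Not. (2023).

\bibitem{FujitaCoupled}
K.~Fujita, \emph{On the coupled stability thresholds of graded linear series}, preprint, 2024.

\bibitem{FH}
K.~Fujita, Y.~Hashimoto, \emph{On the coupled Ding stability and the Yau--Tian--Donaldson correspondence for Fano manifolds}, preprint, 2024.

\bibitem{FZ}
A.~Futaki, Y.~Zhang, \emph{Coupled Sasaki--Ricci solitons}, Sci. China Math. \textbf{64} (2021).

\bibitem{Hultgren}
J.~Hultgren, \emph{Coupled K\"ahler--Ricci solitons on toric Fano manifolds}, Anal. PDE \textbf{12} (2019).

\bibitem{HWN}
J.~Hultgren, D.~Witt Nystr\"om, \emph{Coupled K\"ahler--Einstein metrics}, Int. Math. Res. Not. (2019).

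\bibitem{LM}
R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Nakamura}
S.~Nakamura, \emph{Deformation for coupled K\"ahler--Einstein metrics}, J. Math. Soc. Japan \textbf{73} (2021).

\bibitem{RTZ}
Y.~Rubinstein, G.~Tian, K.~Zhang, \emph{Basis divisors and balanced metrics}, J. Reine Angew. Math. \textbf{778} (2021).

\bibitem{Tian1990}
G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990).

\bibitem{Tian2015}
G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015).

\bibitem{Zhang}
K.~Zhang, \emph{A quantization proof of the uniform Yau--Tian--Donaldson conjecture}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{Zhuang}
Z.~Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. \textbf{226} (2021).

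\end{thebibliography}

\end{document}
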